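\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\oo}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ZpG}{\Z_p[G]}
\newcommand{\QpG}{\Q_p[G]}
\newcommand{\Qpc}{\Q_p^c}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the epsilon constant conjecture\\
for weakly ramified abelian extensions\\ with cyclic inertia group}
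\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N/K$ be a weakly and wildly ramified abelian extension of $p$-adic fields
with cyclic inertia group. Bley and Cobbe proved Breuning's local epsilon
constant conjecture for $N/K$ when $p$ is odd and $K/\Q_p$ is unramified of
degree prime to the inertia degree of $N/K$. We give a short proof which needs
none of these three assumptions. The cohomological term comes from a
$2\times2$ determinant, with no construction of the fundamental class, and
Gau\ss\ sums and norm resolvents are needed only to first order.
\end{abstract}

\section{Introduction}

Let $L/E$ be a Galois extension of number fields with group $\Gamma$. The global
epsilon constant conjecture of Bley and Burns \cite{BlBu03} predicts that an
element $T\Omega^{\mathrm{loc}}(L/E,1)$ of $K_0(\Z[\Gamma],\R)$ vanishes. It
says that the equivariant leading term conjectures at $s=0$ and $s=1$ are
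consistent with the functional equation, and it refines Chinburg's
$\Omega(2)$-conjecture \cite{Chinburg85}.

Breuning \cite{Breuning04} attached to every Galois extension $N/K$ of $p$-adic
fields, with group $G$, an invariant $R_{N/K}$. He showed that the $p$-part of
$T\Omega^{\mathrm{loc}}(L/E,1)$ is the sum of the elements induced from the
invariants of the completions of $L/E$ above $p$ (\cite[Th.~4.1]{Breuning04}),
and he proposed the following.

\begin{conjecture}\label{conj} (\cite[Conj.~3.2]{Breuning04})
The element $R_{N/K}\in K_0(\ZpG,\Q_p)$ is zero.
\end{conjecture}

The known cases include tame extensions, abelian extensions of $\Q_p$ for odd
$p$ (both in \cite{Breuning04}) and extensions of $\Q_p$ of small degree
\cite{BlDe13}. We are concerned with weakly ramified extensions, that is, those
with $G_2=1$ in the lower numbering.

\begin{theorem}\label{main}
Let $p$ be a prime and $K/\Q_p$ a finite extension. If $N/K$ is finite abelian,
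weakly and wildly ramified, and its inertia group is cyclic, then $R_{N/K}=0$.
\end{theorem}

\begin{remark}\label{order p}
Since $G$ is abelian and $G_1\ne G_2=1$, the group $G_0$ equals $G_1$ and is
killed by $p$ (\cite[IV, \S2]{Serre}). So the inertia group has order $p$, and
every ramified character of $G$ has conductor $\p_K^2$.
\end{remark}

The main theorem of Bley and Cobbe \cite[Th.~1]{BC16} is the case in which $p$
is odd, $K/\Q_p$ is unramified, and $m=[K:\Q_p]$ is prime to the inertia degree
of $N/K$. They construct the fundamental class by solving equations in the
maximal unramified extension of $N$, find a basis of a kernel of rank $pm+1$,
and evaluate a determinant of size $pm+2$. They then apply the exact relation
between norm resolvents and Gau\ss\ sums which Pickett and Vinatier \cite{PV13}
obtained from Dwork's exponential series. The sequels \cite{BC17,BC22} extend
this method to unramified twists, under the same assumptions on $N/K$. Methods
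based on the Coleman map, for which see \cite{ADK25} and its references, treat
subfields of cyclotomic towers over unramified fields. For $K\ne\Q_p$ these do
not include all the extensions of \cite{BC16}.

Our proof rests on three observations. First, the choice of the fundamental class
among the generators of $H^2(G,N^\times)$ affects $R_{N/K}$ only at the trivial
character, and this one component can be recovered from an unramified extension.
Secondly, the $p$-part of $N^\times/U_N^{(p+1)}$ admits an action of the
absolute Frobenius of the residue field. With this action it is the quotient of
a standard module by a single relation. Thirdly, integrality in $\ZpG$ is tested
by one congruence modulo the maximal ideal of the integers of $\Qpc$, so the
leading terms of resolvents and Gau\ss\ sums suffice.

No result of \cite{BC16} or \cite{PV13} is used, and the only case of
Conjecture~\ref{conj} that we quote is that of unramified extensions (see
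Remark~\ref{unram}). We do owe to \cite{BC16} the general layout of the
computation, the choice of the module $N^\times/U_N^{(p+1)}$ and of a product
generator of $\p_N$, the use of $a-1$ to move along the unit filtration (where
$a$ generates the inertia group), and the use of the standard resolution for a
product of two cyclic groups. That the generator of $H^2$ matters only at the
trivial character is familiar from Swan's work on periodic resolutions
\cite{Swan60}. The idea of going up the unramified tower to dispose of the
valuation map and the extension class appears, in Iwasawa-theoretic form, in
work of Nickel \cite{Nickel18}.

Together with Breuning's local-global formula and his result for tame
extensions, Theorem~\ref{main} gives the following.

\begin{corollary}
Suppose that every wildly ramified completion of the Galois extension $L/E$ is
abelian and weakly ramified with cyclic inertia group. Then the global epsilon
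constant conjecture and Chinburg's $\Omega(2)$-conjecture hold for $L/E$.
\end{corollary}

{\bf Notations} For a $p$-adic field $K$ the symbols $\oo_K$, $\p_K$,
$\kappa_K$, $v_K$, $U_K$ and $U_K^{(j)}$ stand for the integers, the maximal
ideal, the residue field, the normalized valuation, the units and $1+\p_K^j$.
We fix a prime element $\pi$ of the base field $K$ and put $q=|\kappa_K|=p^m$.
The valuation ring of the algebraic closure $\Qpc$ is $\oo$, with maximal ideal
$\mm$. Characters and Gau\ss\ sums are viewed in $\Qpc$ through a fixed
embedding of $\Q^c$. For a finite group $H$ let $T_H=\sum_{h\in H}h$ and
$e_H=T_H/|H|$, and write $T_h$ for $T_{\langle h\rangle}$.

\section{The conjecture for abelian extensions}

In this section $N/K$ is any finite abelian extension of $p$-adic fields, with
group $G$ and inertia group $I$, and $F\in G$ lifts the arithmetic Frobenius.

\subsection{The terms of the conjecture}\label{terms}

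We recall the definitions from \cite[Sec.~2]{Breuning04}; they are also
summarized in \cite[Sec.~2]{BC16}. One has
$K_0(\ZpG,\Qpc)=\Qpc[G]^\times/\ZpG^\times$, with subgroup
$K_0(\ZpG,\Q_p)=\QpG^\times/\ZpG^\times$. An element $x\in\Qpc[G]$ is determined
by its values $x_\chi=\chi(x)$ at the irreducible characters of $G$.

Let $\calL=\oo_K[G]\beta$, for a normal basis element $\beta$ of $N/K$, be
contained in a sufficiently high power of $\p_N$. Then
\begin{equation}\label{R}
R_{N/K}=T_{N/K}+U_{N/K}-[\calL,\rho_N,H_N]+E(\exp(\calL))_p-M_{N/K},
\end{equation}
where the last two terms lie in $K_0(\ZpG,\Q_p)$. We describe
$E(\exp(\calL))_p$ in Section~\ref{EX}. The other terms are as follows.
\begin{itemize}
\item $T_{N/K}$ is represented by the element $\tau_{N/K}$ whose value at $\chi$
is the Galois Gau\ss\ sum $\tau_{\Q_p}(i_K^{\Q_p}\chi)$ of the induced character.
\item $U_{N/K}$ is represented by an element of $\oo[G]^\times$
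(\cite[Prop.~2.12]{Breuning04}).
\item $[\calL,\rho_N,H_N]$ is represented by $\delta_K\calN(\beta)$
(\cite[Lemma~2.7]{Breuning04}). Here $\delta_K^2$ generates the discriminant of
$K/\Q_p$, and
\[
\calN(\beta)=\prod_\omega\omega\Big(\sum_{g\in G}g(\beta)g^{-1}\Big)
\]
is the element whose values are the norm resolvents of $\beta$. The $\omega$ are
extensions to $\Qpc$ of the $\Q_p$-embeddings of $K$, one for each, and act on
coefficients.
\item $M_{N/K}$ is represented by the element $\mu$ with
$\mu_1=|G/I|(1-q^{-1})$ and
\begin{equation}\label{mu}
\mu_\chi=\begin{cases}
1&\text{if $\chi$ is ramified,}\\[2pt]
\dfrac{1-\chi(F)q^{-1}}{1-\chi(F)^{-1}}&\text{if $\chi\ne1$ is unramified.}
\end{cases}
\end{equation}
\end{itemize}
We use three basic properties (\cite[Prop.~3.3, Prop.~3.4,
Th.~3.6]{Breuning04}).
\begin{itemize}
\item[(P1)] If $K\subseteq N'\subseteq N$, the projection $G\to\gal(N'/K)$
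carries $R_{N/K}$ to $R_{N'/K}$.
\item[(P2)] $R_{N/K}$ lies in the subgroup $K_0(\ZpG,\Q_p)$.
\item[(P3)] $R_{N/K}=0$ if $N/K$ is unramified.
\end{itemize}

\subsection{The element $E(X)$}\label{EX}

Let $X$ be a cohomologically trivial $G$-submodule of finite index in $U_N$, and
put $A_X=(N^\times/X)\otimes\Z_p$. The group
$\Ext^2_{\ZpG}(\Z_p,A_X)=H^2(G,A_X)$ is the $p$-part of $H^2(G,N^\times)$, so it
is generated by the fundamental class. Take an exact sequence
\begin{equation}\label{res}
0\longrightarrow\Sigma\longrightarrow P^0\stackrel{\partial}{\longrightarrow}
P^1\longrightarrow\Z_p\longrightarrow0
\end{equation}
with $P^0,P^1$ free of finite rank over $\ZpG$, and a surjection
$f\colon\Sigma\to A_X$ representing the fundamental class. Its kernel $\calK$ is
free, and $E(X)_p$ is the refined Euler characteristic of the complex
$\calK\to P^0\to P^1$, trivialized by $v_N\colon A_X\otimes\Q_p\cong\Q_p$.

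Concretely, $E(X)_p$ is represented by the determinant, in $\ZpG$-bases, of an
isomorphism $(\calK\oplus P^1)\otimes\Q_p\to P^0\otimes\Q_p$ built from sections
and from $v_N$. At a character $\chi\ne1$ the complex is exact and $v_N$ plays no
part. The value there is
\begin{equation}\label{det}
\det\big((\mathrm{incl},s_\chi)\colon\calK_\chi\oplus P^1_\chi\longrightarrow
P^0_\chi\big),
\end{equation}
where the subscript denotes the $\chi$-component over $\Qpc$ and $s_\chi$ is any
section of $\partial_\chi$. See \cite[Sec.~3.3 and Lemma~3.7]{BlBu03}, where
this is written out with $P^1$ of rank one. Any sequence (\ref{res}) may be
used, because a refined Euler characteristic depends only on the extension class
and the trivialization (cf.~\cite{Burns04}).

\begin{lemma}\label{any f}
Let $f\colon\Sigma\to A_X$ be any $\ZpG$-linear surjection with free kernel
$\calK$. Then $E(X)_p$ has a representative whose value at each $\chi\ne1$ is
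given by (\ref{det}).
\end{lemma}

\begin{proof}
As $P^1$, $P^0$ and $\calK$ are free, the connecting maps of (\ref{res}) and $f$
induce isomorphisms $\hat H^0(G,\Z_p)\cong H^2(G,\Sigma)\cong H^2(G,A_X)$. So
the class of $f$ generates $H^2(G,A_X)$. Hence $cf$ represents the fundamental
class for some $c\in\Z_p^\times$, and $cf$ has the same kernel as $f$.
\end{proof}

\begin{lemma}\label{change X}
If $X'\subseteq X$ is a submodule with $X/X'\cong\F_p[G]^m$, then
$E(X')_p-E(X)_p$ is represented by $q$.
\end{lemma}

\begin{proof}
Choose $f'$ for $X'$, and use for $X$ its composite with $A_{X'}\to A_X$. The
kernels satisfy $\calK/\calK'\cong X/X'$. The two representatives differ by the
determinant of the inclusion $\calK'\to\calK$, which generates the Fitting ideal
$p^m\ZpG$ of $X/X'$.
\end{proof}

\subsection{Plan of the proof}

In Sections \ref{setting}--\ref{analytic} we assume that $G$ is the direct
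product of $I$ and $\langle F\rangle$. Section~\ref{cohom} determines
$E(\exp(\calL))_p$ at the non-trivial characters, and Section~\ref{analytic}
treats the first three terms of (\ref{R}). In Section~\ref{proof} a single
application of (P1) and (P3) deals with the trivial character and removes the
assumption on $G$.

\section{The setting}\label{setting}

\subsection{Notation}

Let $N/K$ be as in Theorem~\ref{main}, so that $I=\langle a\rangle$ has order
$p$. Until the end of Section~\ref{analytic} we assume that
\begin{equation}\label{split}
G=\langle a\rangle\times\langle F\rangle
\end{equation}
for a lift $F$ of the Frobenius. The order $d$ of $F$ is then the inertia
degree. Let $M$ and $K'$ be the fixed fields of $F$ and of $a$. The extensions
$N/M$ and $K'/K$ are unramified of degree $d$. Fix $\theta$ with
$\oo_{K'}=\oo_K[\langle F\rangle]\theta$, and for $k\ge1$ put
\[
\calL_k=\pi^k\p_N=\p_N^{kp+1},\qquad X_k=U_N^{(kp+1)}.
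\]
For large $k$ the exponential is an isomorphism $\calL_k\to X_k$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{varpi}
There is a prime element $\varpi$ of $M$ such that
\begin{equation}\label{a-1}
(a-1)y\equiv j\varpi y\pmod{\p_N^{j+2}}\qquad
\text{for all $j\ge1$ and $y\in\p_N^j$.}
\end{equation}
In particular, $v_N((a-1)^j\varpi)=j+1$ for $0\le j\le p-1$.
\end{lemma}

\begin{proof}
Take a prime element $y_0$ of $M$ and put $\varpi=a(y_0)/y_0-1\in M$. Since
$a\in G_1\setminus G_2$, we have $v_N(\varpi)=1$. Since $a\in G_1$, the
homomorphism $N^\times\to U_N/U_N^{(2)}$, $y\mapsto a(y)/y$, is trivial on
units. So $a(y)/y\equiv1+v_N(y)\varpi\pmod{\p_N^2}$ for all $y\in N^\times$,
which gives (\ref{a-1}).
\end{proof}

Part a) of the next lemma is an easy case of a general result on weakly ramified
extensions, for which see \cite{Koeck04}.

\begin{lemma}\label{free}
a) $\calL_k$ is free over $\oo_K[G]$, with generator $\pi^k\varpi\theta$.

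b) $X_k$ is cohomologically trivial and $X_k/X_{k+1}\cong\F_p[G]^m$.
\end{lemma}

\begin{proof}
The elements $(a-1)^j\varpi$, $0\le j<p$, have valuations $1,\dots,p$, so they
form an $\oo_{K'}$-basis of $\p_N$. This proves a). The map $y\mapsto1+y$
identifies $\calL_k/\calL_{k+1}\cong\kappa_K[G]$ with $X_k/X_{k+1}$. As
$X_k\cong\calL_k$ for large $k$, cohomological triviality follows by descending
induction.
\end{proof}

\section{The computation of $E(X_k)_p$}\label{cohom}

\subsection{The action of the absolute Frobenius}

We write $A=A_{X_1}$ additively, with $[y]$ for the class of $y\in N^\times$.
Put $V_j=U_N^{(j)}/U_N^{(p+1)}$ and $V=V_1$, so that $A=V\oplus\Z_p[\varpi]$ as
a $\Z_p$-module, the second summand being free on the class $[\varpi]$. For
$1\le j\le p$ we have a surjection
\[
\ell_j\colon V_j\longrightarrow\kappa_N,\qquad
[1+y\varpi^j]\longmapsto y\bmod\p_N,
\]
with kernel $V_{j+1}$. In particular $\ell_p$ is bijective. Put
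\[
\nu=p-T_a=\prod_{i=1}^{p-1}(1-a^i);
\]
the two expressions agree at every character of $I$. Thus $\nu$ is $(a-1)^{p-1}$
times a unit of $\Z_p[I]$.

\begin{lemma}\label{graded}
a) We have $(a-1)V_j\subseteq V_{j+1}$ for $1\le j\le p$. If $j<p$ and
$v\in V_j$, then $\ell_{j+1}((a-1)v)=j\,\ell_j(v)$.

b) For $v\in V$ the elements $\nu v$ and $pv$ lie in $V_p$, and
\[
\ell_p(\nu v)=\ell_1(v),\qquad\ell_p(pv)=\ell_1(v)^p.
\]
\end{lemma}

\begin{proof}
For $y\in\p_N^j$ we get $a(1+y)/(1+y)\equiv1+j\varpi y\pmod{\p_N^{j+2}}$ from
(\ref{a-1}). This is a). It follows that $1-a^i$ induces multiplication by $-ij$
from $V_j/V_{j+1}$ to $V_{j+1}/V_{j+2}$. Hence $\nu$ induces multiplication by
$(-1)^{p-1}((p-1)!)^2\equiv1\pmod p$ from $V_1/V_2$ to $V_p$. Finally
$(1+y\varpi)^p\equiv1+y^p\varpi^p\pmod{p\varpi}$ for $y\in\oo_N$, and
$v_N(p\varpi)>p$.
\end{proof}

Part b) suggests a relation $p=\nu\varphi$ on $V$, with $\varphi$ the absolute
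Frobenius. To give it a meaning, let
$\tilde G=\langle a\rangle\times\langle\varphi\rangle$ be an abstract group with
$\varphi$ of order $md$, and embed $G$ in $\tilde G$ by $F=\varphi^m$. The ring
$S=\Z_p[\tilde G]$ is free over $\ZpG$ on $1,\varphi,\dots,\varphi^{m-1}$.
Consider its ideal
\[
J=\big(p-\nu\varphi,\ (a-1)\nu\big).
\]

\begin{prop}\label{structure}
The action of $\ZpG$ on $A$ extends to an action of $S$ such that $V=Su$ for an
element $u$ with annihilator $J$, and
\[
(\varphi-1)[\varpi]=0,\qquad(a-1)[\varpi]=T_\varphi u.
\]
\end{prop}

\begin{proof}
Let $S$ act on $\kappa_N$, with $a$ acting trivially and $\varphi$ as the $p$-th
power map. Then $\ell_1$ is $G$-equivariant, since $F$ fixes $\varpi$. Choose a
normal basis element $x$ of $\kappa_N/\F_p$, scaled to have trace $1$, and
elements $u_0,\dots,u_{m-1}\in V$ with $\ell_1(u_i)=\varphi^ix$.

Both $T_F(u_0+\dots+u_{m-1})$ and $(a-1)[\varpi]$ are classes of elements of
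$U_M^{(1)}$, and $\ell_1$ maps both to $1$. As $N/M$ is unramified, the norm
$U_N^{(2)}\to U_M^{(2)}$ is surjective (\cite[V, \S2]{Serre}). After changing
$u_0$ by an element of $V_2$ we may therefore assume that the two classes are
equal. The $\ZpG$-linear map $h\colon S\to V$ with $h(\varphi^i)=u_i$ for
$0\le i<m$ then satisfies
\[
h(T_\varphi)=(a-1)[\varpi],\qquad\ell_1(h(s))=sx\quad\text{for all }s\in S.
\]

We claim that $h$ induces an isomorphism $S/J\cong V$. Lemma~\ref{graded} gives
\[
\ell_p(p\,h(s))=(sx)^p=\varphi sx=\ell_p(\nu\,h(\varphi s)),
\]
so $h((p-\nu\varphi)s)=0$. It also gives $(a-1)\nu V=0$. Thus $h(J)=0$. For
$0\le j<p$ we have $\ell_{j+1}(h((a-1)^js))=j!\,sx$, and $Sx=\kappa_N$, so $h$
is surjective. Finally $J$ contains $(a-1)^p$, and
$S/(J,a-1)=\F_p[\langle\varphi\rangle]$ has $|\kappa_N|$ elements. Hence
$|S/J|\le|\kappa_N|^p=|V|$, and the claim follows.

Let $\varphi$ act on $V$ through this isomorphism, put $u=h(1)$, and set
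$\varphi[\varpi]=[\varpi]$. Then $\varphi^m=F$ on $A$. Moreover $\varphi$
commutes with $a$ on $A$, because it does so on $V$ and fixes
$(a-1)[\varpi]=T_\varphi u$.
\end{proof}

\subsection{A presentation with one relation}

For (\ref{res}) we take $P^0=S^2$, $P^1=S$ and
\[
\partial(s_1,s_2)=(a-1)s_1+(\varphi-1)s_2.
\]
This is the last map of the free resolution $\cdots\to S^4\to S^3\to S^2\to S$
of $\Z_p$ obtained as the tensor product of the usual periodic resolutions for
$\langle a\rangle$ and $\langle\varphi\rangle$. Exactness at $S^2$ and $S^3$
says that $\Sigma=\ker\partial$ has the generators
\[
z=(\varphi-1,\,1-a),\qquad z_a=(T_a,0),\qquad z_\varphi=(0,-T_\varphi)
\]
and the defining relations
\begin{gather}
(a-1)z_a=0,\qquad(\varphi-1)z_a=T_az,\label{rel1}\\
(\varphi-1)z_\varphi=0,\qquad(a-1)z_\varphi=T_\varphi z.\label{rel2}
\end{gather}
Put $w=\nu z-z_a\in\Sigma$. For a character $\psi$ of $\tilde G$, applied to
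both coordinates,
\begin{equation}\label{w}
\psi(w)=\begin{cases}
p\,\psi(z)&\text{if $\psi(a)\ne1$,}\\
(-p,0)&\text{if $\psi(a)=1$.}
\end{cases}
\end{equation}
This is never zero, so $Sw$ is free of rank one over $S$, and hence free over
$\ZpG$.

\begin{prop}\label{one relation}
There is an $S$-linear surjection $f\colon\Sigma\to A$ with kernel $Sw$.
\end{prop}

\begin{proof}
Put $f(z)=u$, $f(z_a)=\nu u$ and $f(z_\varphi)=[\varpi]$. Since
$T_a-(\varphi-1)\nu=p-\nu\varphi$, substituting $\nu z$ for $z_a$ turns
(\ref{rel1}) into $Jz=0$. So Proposition~\ref{structure} shows that $f$ respects
(\ref{rel1}) and (\ref{rel2}). Clearly $f$ is surjective and $f(w)=0$.

In $\Sigma/Sw$ we have $z_a=\nu z$, hence $Jz=0$. By (\ref{rel2}) every element
of $\Sigma/Sw$ has the form $sz+cz_\varphi$ with $s\in S$ and $c\in\Z_p$. If its
image $su+c[\varpi]$ vanishes, then $c=0$ and $s\in J$, so the element is zero.
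\end{proof}

\subsection{A representative of $E(X_k)_p$}

\begin{prop}\label{E}
The element $E(X_k)_p$ has a representative $\epsilon\in\QpG^\times$ with
\[
\epsilon_\chi=\begin{cases}
q^k&\text{if $\chi$ is ramified,}\\[2pt]
\dfrac{q^k}{1-\chi(F)}&\text{if $\chi\ne1$ is unramified.}
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemmas \ref{change X} and \ref{free} we may take $k=1$. By
Proposition~\ref{one relation} we can apply Lemma~\ref{any f} to the complex
$Sw\to S^2\to S$. In each copy of $S$ we use the $\ZpG$-basis
$1,\varphi,\dots,\varphi^{m-1}$.

Let $\chi\ne1$. The $\chi$-component of the complex is the direct sum of its
$\psi$-components, where $\psi$ runs over the $m$ extensions of $\chi$ to
$\tilde G$. So (\ref{det}) is the product of the $2\times2$ determinants
$\det(\psi(w),s_\psi)$, where $s_\psi=(s_1,s_2)$ is any vector with
$(\psi(a)-1)s_1+(\psi(\varphi)-1)s_2=1$. This last equation says that
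$\det(\psi(z),s_\psi)=1$. By (\ref{w}), the vector $\psi(w)$ is $\psi(z)$
multiplied by $p$ if $\chi$ is ramified, and by $p/(1-\psi(\varphi))$ if not.
It remains to note that $\psi(\varphi)$ runs over the $m$-th roots of $\chi(F)$,
whence $\prod_\psi(1-\psi(\varphi))=1-\chi(F)$.
\end{proof}

\section{The computation of $T_{N/K}+U_{N/K}-[\calL_k,\rho_N,H_N]$}
\label{analytic}

\subsection{Norm resolvents and Gau\ss\ sums to first order}

Let $\lambda$ run over the characters of $I$, with idempotents $e_\lambda$. Each
$x\in\Qpc[G]$ is uniquely of the form $\sum_\lambda x_\lambda e_\lambda$ with
$x_\lambda\in\Qpc[\langle F\rangle]$. Define
\[
\Lambda=\big\{x: \text{the $x_\lambda$ lie in $\oo[\langle F\rangle]$ and are
all congruent modulo $\mm$}\big\}.
\]
This ring is stable under the action of $\gal(\Qpc/\Q_p)$ on coefficients. It
contains $\oo[G]$, because roots of unity of $p$-power order are congruent to
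$1$ modulo $\mm$. If the scalars $c_\lambda\in\oo^\times$ are all congruent
modulo $\mm$, then $\sum_\lambda c_\lambda e_\lambda\in\Lambda^\times$. The next
lemma is the classical description of $\Z_p[I]$ as a fibre product.

\begin{lemma}\label{fibre}
We have $\Lambda^\times\cap\QpG=\ZpG^\times$.
\end{lemma}

\begin{proof}
It suffices to show that every $x\in\Lambda\cap\QpG$ lies in $\ZpG$. Treating
each power of $F$ separately, we may assume $x\in\Q_p[I]$. Fix $\lambda\ne1$.
Since $x_\lambda\in\Z_p[\lambda(a)]$, we can subtract an element of $\Z_p[I]$
and assume $x_\lambda=0$. The non-trivial characters of $I$ are conjugate over
$\Q_p$, so now $x=x_1e_I$ with $x_1\in\mm\cap\Q_p=p\Z_p$. Thus $x\in\Z_pT_a$.
\end{proof}

\begin{lemma}\label{resolvent}
We have $\calN(\pi^k\varpi\theta)\in q^{k+1}\Lambda^\times$.
\end{lemma}

\begin{proof}
We factor $\sum_gg(\pi^k\varpi\theta)g^{-1}=\pi^kr_1r_2$, where
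\[
r_1=\sum_{i=0}^{p-1}a^i(\varpi)a^{-i},\qquad
r_2=\sum_{j=0}^{d-1}F^j(\theta)F^{-j}.
\]
Multiplication by $r_2$ on $\oo[\langle F\rangle]$ has determinant
$\pm\det(F^{i+j}(\theta))_{i,j}$. Its square generates the discriminant of the
unramified extension $K'/K$, so $r_2\in\oo[G]^\times$.

Next, $r_1=\sum_\lambda c_\lambda e_\lambda$ with
$c_\lambda=\sum_i\zeta^ia^i(\varpi)$ and $\zeta=\lambda(a)^{-1}$. In $\oo[Y]$ we
have
\[
\sum_{i=0}^{p-1}(\zeta Y)^i\equiv(\zeta Y-1)^{p-1}
=\big(\zeta(Y-1)+(\zeta-1)\big)^{p-1}\pmod p.
\]
Applying the $\oo$-linear map $Y^i\mapsto a^i(\varpi)$ we obtain
\[
c_\lambda\equiv\sum_{j=0}^{p-1}\binom{p-1}{j}\zeta^j(\zeta-1)^{p-1-j}
\cdot(a-1)^j\varpi\pmod{p\varpi\oo}.
\]
Extend $v_N$ to $\Qpc$. Then $v_N(\zeta-1)\ge v_N(p)/(p-1)>1$. By
Lemma~\ref{varpi} the terms with $j<p-1$ have valuation greater than
$p=v_N(\pi)$, and so does $p\varpi$. Hence every $c_\lambda/\pi$ is congruent
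modulo $\mm$ to the unit $((a-1)^{p-1}\varpi)/\pi$. This shows that
$\pi^kr_1r_2\in\pi^{k+1}\Lambda^\times$. The lemma follows on taking the product
over $\omega$, since $\prod_\omega\omega(\pi)\in q\Z_p^\times$.
\end{proof}

We recall the facts on Gau\ss\ sums that we need from \cite[II]{Martinet77}. Let
$\pi^s\oo_K$ be the different of $K/\Q_p$. The standard additive character
$\Psi$ of $K$ takes values in the $p$-power roots of unity, and $\pi^{-s}\oo_K$
is the largest fractional ideal in its kernel. We view characters of $G$ as
characters of $K^\times$ by the reciprocity map, which sends $\pi$ to a lift
$\sigma\in G$ of the arithmetic Frobenius. If $\chi$ has conductor $\p_K^n$,
then, with $U_K^{(0)}=U_K$,
\[
\tau_K(\chi)=\sum_{y\in U_K/U_K^{(n)}}\chi(y\pi^{-s-n})\Psi(y\pi^{-s-n}).
\]
Inductivity in degree zero gives
$\tau_{\Q_p}(i_K^{\Q_p}\chi)=\tau_0\,\tau_K(\chi)$, where
$\tau_0=\tau_{\Q_p}(i_K^{\Q_p}1)$. The square of the Gau\ss\ sum of a
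real-valued character is, up to sign, the norm of its conductor. The conductor
of $i_K^{\Q_p}1$ is the discriminant of $K/\Q_p$, so
$\tau_0\in\delta_K\oo^\times$.

\begin{lemma}\label{gauss}
We have $\tau_{N/K}\in\delta_K\big(F^2e_I+q(1-e_I)\big)\Lambda^\times$.
\end{lemma}

\begin{proof}
For unramified $\chi$ we have
$\tau_K(\chi)=\chi(\sigma)^{-s}=\chi(\sigma)^{-s-2}\chi(F)^2$. For ramified
$\chi$ we have $n=2$, and we use the classical evaluation for even conductor.
Write the elements of $U_K/U_K^{(2)}$ as $t(1+\pi y)$ with $t^{q-1}=1$ and
$y\in\kappa_K$. Since $I$ is a $p$-group, $\chi(t)=1$, and therefore
\[
\tau_K(\chi)=\chi(\sigma)^{-s-2}\sum_t\Psi(t\pi^{-s-2})
\sum_{y\in\kappa_K}\chi(1+\pi y)\Psi(ty\pi^{-s-1}).
\]
The map $y\mapsto\chi(1+\pi y)$ is a non-trivial additive character of
$\kappa_K$ which depends only on $\lambda=\chi|_I$. As $t$ varies,
$y\mapsto\Psi(ty\pi^{-s-1})$ runs once through all non-trivial additive
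characters. So the inner sum is $q$ for one $t$ and $0$ for the others. Hence
$\tau_K(\chi)=\chi(\sigma)^{-s-2}q\,\zeta_\lambda$, where $\zeta_\lambda$ is a
root of unity of $p$-power order depending only on $\lambda$. Setting
$\zeta_1=1$, we get
\[
\tau_{N/K}=\tau_0\,\sigma^{-s-2}\big(F^2e_I+q(1-e_I)\big)
\sum_\lambda\zeta_\lambda e_\lambda,
\]
and the last factor lies in $\Lambda^\times$.
\end{proof}

\subsection{A representative of $T_{N/K}+U_{N/K}-[\calL_k,\rho_N,H_N]$}

\begin{prop}\label{T}
For large $k$ the element $T_{N/K}+U_{N/K}-[\calL_k,\rho_N,H_N]$ is represented
by
\[
\eta=q^{-k}\big(q^{-1}F^2e_I+1-e_I\big).
\]
\end{prop}

\begin{proof}
By Lemmas \ref{free}, \ref{resolvent} and \ref{gauss}, and because
$\oo[G]^\times\subseteq\Lambda^\times$, it is represented by $\eta x$ for some
$x\in\Lambda^\times$. By (\ref{R}) and (P2) it lies in $K_0(\ZpG,\Q_p)$. So
$x\in\QpG$, and Lemma~\ref{fibre} gives $x\in\ZpG^\times$.
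\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Assume first that (\ref{split}) holds, and take $\calL=\calL_k$ with $k$ large.
Then $R_{N/K}$ is represented by $\eta\epsilon/\mu\in\QpG^\times$. By
(\ref{mu}) and Propositions \ref{E} and \ref{T}, this element has the value $1$
at ramified characters. At an unramified character $\chi\ne1$ its value is
\[
\frac{\chi(F)^2}{q^{k+1}}\cdot\frac{q^k}{1-\chi(F)}\cdot
\frac{1-\chi(F)^{-1}}{1-\chi(F)q^{-1}}=\frac1{1-q\chi(F)^{-1}}.
\]
Now $qe_I$ lies in $\ZpG$ and its powers tend to zero, so $1-qF^{-1}e_I$ is a
unit of $\ZpG$. Multiplying by this unit, we find that $R_{N/K}$ has a
representative of the form
\begin{equation}\label{c}
1+(c-1)e_G,\qquad c\in\Q_p^\times.
\end{equation}

Now let $N/K$ be any extension as in the theorem, and put $n=|G|$. Let $K_n/K$
be the unramified extension of degree $n$, with group $C$, and let $N'=NK_n$.
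Since $N'/N$ is unramified, $N'/K$ also satisfies the hypotheses of the theorem.
Its inertia degree is $n$, because that of $N/K$ divides $n$. Its group embeds
in $G\times C$ and is therefore killed by $n$. So any lift of the Frobenius has
order exactly $n$, and $N'/K$ satisfies (\ref{split}).

We apply (\ref{c}) to $N'/K$ and project to $C$ and to $G$. By (P1) there is a
single $c\in\Q_p^\times$ such that $R_{K_n/K}$ and $R_{N/K}$ are represented by
\[
1+\frac{c-1}{n}\,T_C\qquad\text{and}\qquad1+\frac{c-1}{n}\,T_G
\]
respectively. By (P3) the first element is a unit of $\Z_p[C]$. This forces
$c\in\Z_p^\times$ and $c\equiv1\pmod{n\Z_p}$. But then the second element and
its inverse $1+\frac{c^{-1}-1}{n}T_G$ both lie in $\ZpG$. Hence $R_{N/K}=0$.
\qed

\begin{remark}\label{unram}
The quoted property (P3) is itself a short calculation, which we recall. Let
$N/K$ be unramified of degree $d$. For $X=U_N^{(1)}$ take $P^0=P^1=\ZpG$ and
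$\partial=F-1$. The fundamental class is given by $T_G\mapsto[\pi]$, so
$\calK=0$ and $E(X)_p$ is represented by $\epsilon_0=de_G+(1-e_G)/(F-1)$. Let
$\calL=\p_N^k$ with $k$ large. The first three terms of (\ref{R}) together are
represented by $q^{-k}$, the fourth by $q^{k-1}\epsilon_0$
(Lemma~\ref{change X}), and $\mu=F(1-Fq^{-1})\epsilon_0$. So $R_{N/K}$ is
represented by the unit $F^{-1}(q-F)^{-1}$.
\end{remark}

\end{document}
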